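# A SHORT PROOF OF THE SPECTRAL LIMIT THEOREMS FOR RANDOM HANKEL, MARKOV AND TOEPLITZ MATRICES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorems of Bryc, Dembo and Jiang on the limiting spectral measures of random Hankel, Markov and Toeplitz matrices. It assumes only a finite variance, and yields almost sure convergence together with all the properties of the limits stated in those theorems.

We approximate the entries by Lipschitz functions of Gaussian variables. One inequality then handles both truncation and almost sure convergence for all three ensembles. The Hankel and Toeplitz cases reduce to counting lattice points in subspaces, and unbounded support follows from the pigeonhole principle. The Markov case reduces to one application of the Schur complement formula.

*AMS 2020 subject classifications.* Primary 60B20; secondary 15B05, 60F15.

*Key words and phrases.* Random matrix, spectral measure, Gaussian concentration, lattice points, free convolution.

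## 1. Introduction and main results.

If $\mathbf A$ is a real symmetric matrix with eigenvalues $\lambda_1(\mathbf A)\ge\dots\ge\lambda_n(\mathbf A)$, we call

$$\hat\mu(\mathbf A)=\frac1n\sum_{j=1}^n\delta_{\lambda_j(\mathbf A)}$$

its spectral measure.

When the entries on and above the diagonal are i.i.d., the rescaled spectral measure approaches Wigner's semicircle law [14]. Bai [1] asked what happens when the entries obey Hankel, Markov or Toeplitz constraints. Bryc, Dembo and Jiang [5] answered all three questions, and Hammond and Miller [7] independently treated Toeplitz matrices whose entries have finite moments of all orders. The Hankel and Toeplitz limits have since been derived from a general theory of patterned matrices by Bose and Sen [3], from shift matrices by Liu and Wang [10], and from circulant and skew-circulant matrices by Bose and Vishwakarma [4]. These proofs identify the pair partitions that contribute to the moments. They then obtain almost sure convergence from the fourth central moment of a trace, which requires counting quadruples of circuits.

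The ensembles are as follows. An i.i.d. sequence $\{X_j:j\ge0\}$ of real random variables generates the Toeplitz and Hankel matrices

$$\mathbf T_n=[X_{|i-j|}]_{1\le i,j\le n},\qquad \mathbf H_n=[X_{i+j-1}]_{1\le i,j\le n}.$$

An i.i.d. array $\{X_{ij}:1\le i<j\}$, extended by $X_{ji}=X_{ij}$, generates the $n\times n$ Markov matrix $\mathbf M_n$. Its off-diagonal entries are the $X_{ij}$, and its diagonal is chosen to make every row sum zero. We prove Theorems 1.1–1.3 of [5], keeping their numbers.

**THEOREM 1.1.** *There is a symmetric probability measure $\gamma_T$ of unbounded support such that, whenever $\operatorname{Var}(X_1)=1$, almost surely $\hat\mu(\mathbf T_n/\sqrt n)\to\gamma_T$ weakly.*

**THEOREM 1.2.** *There is a symmetric probability measure $\gamma_H$ of unbounded support such that, whenever $\operatorname{Var}(X_1)=1$, almost surely $\hat\mu(\mathbf H_n/\sqrt n)\to\gamma_H$ weakly. The measure $\gamma_H$ is not unimodal.*

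(For a symmetric measure, unimodality means that the distribution function is convex on the negative half-line.)

**THEOREM 1.3.** *Let $\gamma_M$ be the free convolution of the standard semicircle and normal laws. Whenever $\mathbb EX_{12}=0$ and $\operatorname{Var}(X_{12})=1$, almost surely $\hat\mu(\mathbf M_n/\sqrt n)\to\gamma_M$ weakly. The measure $\gamma_M$ is symmetric, and has unbounded support and a smooth bounded density.*

The results of [5] on spectral norms and on noncentered Markov matrices are not considered here.

REMARK 1.1. The proof is simpler than the earlier ones in four places.

1. Almost sure convergence needs no counting. Approximating the entries by bounded Lipschitz functions of Gaussians, instead of truncating them, makes the inequality that controls the approximation error also give concentration. This replaces Propositions 4.3, 4.9, 4.14 and 4.15 of [5].
2. To prove that the moments converge, we need not decide which pairings or signs contribute. Every term converges because it counts lattice points in a union of subspaces.
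3. One pigeonhole argument gives unbounded support for both $\gamma_T$ and $\gamma_H$. It replaces the large deviation estimate and the Gaussian elimination in Propositions A.1 and A.2 of [5].
4. The Markov case needs neither circuits nor comparison with another ensemble.

REMARK 1.2. The ingredients have the following origins. From [5] come the circuit expansion, the bound (2.1), the martingale in Section 3.1 and the use of Khinchin's theorem. Combining the Hoffman–Wielandt inequality with concentration of measure is due to Guionnet and Zeitouni [6], and Lemma 3.1 is due to Maurey and Pisier [13]. The pigeonhole argument is the one behind Siegel's lemma. Section 3.4 follows Pastur's resolvent method [12]; see [9] for much finer resolvent results on graph Laplacians. Proposition A.3 is a special case of Biane's analysis [2]. All of these steps are proved below, and no result of [5] is assumed.

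Section 2 describes the limits. Section 3.1 reduces the theorems to the convergence of average spectral measures, which is proved in Sections 3.2–3.4. The qualitative properties of the limits are collected in the Appendix.

## 2. The limiting distributions $\gamma_H$, $\gamma_M$ and $\gamma_T$.

### 2.1. *Toeplitz and Hankel volumes.*

Write $[n]=\{1,\dots,n\}$. A *circuit* of length $r$ is a point $x\in\mathbb R^r$, with the convention $x_0=x_r$. Its $i$th edge, $1\le i\le r$, carries the *label*

$$\ell_i(x)=|x_i-x_{i-1}|\quad\text{(Toeplitz)},\qquad \ell_i(x)=x_i+x_{i-1}-1\quad\text{(Hankel)}.$$

For a partition $\sigma$ of $[r]$ into $|\sigma|$ blocks, let $V_\sigma$ be the set of circuits whose labels are constant on each block, and let $N_\sigma(n)=\#(V_\sigma\cap[n]^r)$.

Build such a circuit by choosing $x_0,x_1,\dots$ in turn. The first edge of a block has at most $n$ possible endpoints. Every other edge has a prescribed label, and so at most two. Hence

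$$N_\sigma(n)\le2^rn^{|\sigma|+1}.\tag{2.1}$$

**LEMMA 2.1.** *For every pairing $\sigma$ of $[2k]$, that is, every partition into pairs, the limit $p(\sigma)=\lim_n n^{-(k+1)}N_\sigma(n)$ exists.*

PROOF. The set $V_\sigma$ is a finite union of subspaces defined by linear equations with integer coefficients. There is one subspace in the Hankel case. In the Toeplitz case there is one for each choice of signs in the equations $x_i-x_{i-1}=\pm(x_j-x_{j-1})$, $\{i,j\}\in\sigma$. A point of such a subspace is determined by $x_0$ and the endpoints of the first edges of the $k$ pairs. So these subspaces, and their intersections, have dimension at most $k+1$.

By inclusion–exclusion it suffices to consider one such subspace or intersection $V$, of dimension $d\le k+1$. Its integer points form a lattice of rank $d$. The set $V\cap[n]^{2k}$ consists of the lattice points in the $n$-fold dilate of the bounded convex set $V\cap(0,1]^{2k}$. Thus $n^{-d}\#(V\cap[n]^{2k})$ is a Riemann sum, and converges. □

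Define

$$m_{2k-1}=0,\qquad m_{2k}=\sum_{\sigma\text{ pairing of }[2k]}p(\sigma).\tag{2.2}$$

By (2.1), $m_{2k}\le4^k(2k-1)!!$, so Carleman's condition $\sum_k m_{2k}^{-1/(2k)}=\infty$ holds. Hence at most one probability measure has these moments, and it must be symmetric. We shall see that it exists, and we call it $\gamma_T$ or $\gamma_H$, according to the labels used.

### 2.2. *Free convolution.*

The Stieltjes transform of a probability measure $\nu$ is $\int(t-z)^{-1}\nu(dt)$, for $\operatorname{Im}z>0$. Let $g$ and $s$ be the transforms of the standard normal law $\gamma_1$ and of $\gamma_M$, respectively. The only fact about free convolution that we use is its standard characterizing equation ([2]; see also [9], (2.15)),

$$s(z)=g(z+s(z)),\qquad\operatorname{Im}z>0.\tag{2.3}$$

## 3. Proofs of Theorems 1.1, 1.2 and 1.3.

### 3.1. *Smoothing and concentration.*

Let $\mathbf A_n$ be any of the three ensembles. Write $\mathbf A_n(u)$ for the matrix generated by an input $u=(u_a)$; it is linear in $u$. Let $|u|$ be the Euclidean norm of the coordinates that appear in $\mathbf A_n$, and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Then

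$$\|\mathbf A_n(u)\|_2^2\le2n|u|^2.$$

Indeed, in $\mathbf T_n$ and $\mathbf H_n$ each coordinate appears at most $2n$ times. In $\mathbf M_n$ the off-diagonal entries contribute $2|u|^2$, and by Cauchy–Schwarz the diagonal contributes at most $2(n-1)|u|^2$.

For a bounded 1-Lipschitz function $f$, put $F_n(u)=\int f\,d\hat\mu(\mathbf A_n(u)/\sqrt n)$. The Hoffman–Wielandt inequality [8] states that $\sum_j(\lambda_j(\mathbf A)-\lambda_j(\mathbf B))^2\le\|\mathbf A-\mathbf B\|_2^2$ for symmetric $\mathbf A$ and $\mathbf B$. With Cauchy–Schwarz it gives

$$|F_n(u)-F_n(v)|\le\frac1n\|\mathbf A_n(u-v)\|_2\le\sqrt{2/n}\,|u-v|.\tag{3.1}$$

**LEMMA 3.1.** *If $G$ is a standard Gaussian vector and $F$ is $L$-Lipschitz, then $\mathbb E(F(G)-\mathbb EF(G))^4\le3(\pi L/2)^4$.*

PROOF. By mollification we may take $F$ smooth. Let $G'$ be an independent copy of $G$, and let $G_t=G\sin t+G'\cos t$. Then

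$$F(G)-F(G')=\int_0^{\pi/2}\nabla F(G_t)\cdot\dot G_t\,dt.$$

For each $t$, the derivative $\dot G_t$ is standard Gaussian and independent of $G_t$, so the integrand has $L^4$ norm at most $3^{1/4}L$. Apply Minkowski's inequality in $t$ and Jensen's inequality in $G'$. □

Call an input *regular* if $X_a=\phi(G_a)$, where the $G_a$ are i.i.d. standard normal, $\phi$ is bounded and Lipschitz, and $X_a$ has mean 0 and variance 1.

**PROPOSITION 3.2.** (i) *For a regular input $X$, almost surely $F_n(X)-\mathbb EF_n(X)\to0$.*

(ii) *Suppose that $\mathbb E\hat\mu(\mathbf A_n/\sqrt n)$ converges weakly to the same probability measure $\gamma$ for every regular input. Then, for every i.i.d. input with mean 0 and variance 1, almost surely $\hat\mu(\mathbf A_n/\sqrt n)\to\gamma$ weakly.*

PROOF. (i) By (3.1), $F_n(X)$ is an $O(n^{-1/2})$-Lipschitz function of $(G_a)$. By Lemma 3.1 its fourth central moment is $O(n^{-2})$, and the Borel–Cantelli lemma applies.

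(ii) The assertion depends only on the law of the input. Using the quantile transform, we may therefore assume that $X_a=\psi(G_a)$ with $\psi\in L^2(\gamma_1)$. Fix $\varepsilon>0$. Bounded Lipschitz functions are dense in $L^2(\gamma_1)$. Centering and rescaling a close approximation of $\psi$, we obtain a regular input $X'_a=\phi(G_a)$ for which the i.i.d. centered variables $Y_a=X_a-X'_a$ have variance at most $\varepsilon^2$. We claim that

$$\limsup_{n\to\infty} n^{-1}\|\mathbf A_n(Y)\|_2\le2\varepsilon\qquad\text{a.s.}\tag{3.2}$$

Given this, (3.1) and part (i) show that almost surely

$$\limsup_{n\to\infty}\Big|F_n(X)-\int f\,d\gamma\Big|\le2\varepsilon.$$

Let $\varepsilon\downarrow0$ along a sequence, and let $f$ run through a countable convergence-determining family. This proves (ii).

For $\mathbf T_n$ and $\mathbf H_n$, (3.2) is the strong law of large numbers, since $n^{-2}\|\mathbf A_n(Y)\|_2^2\le2n^{-1}\sum_{j<2n}Y_j^2$.

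For Markov matrices,

$$\|\mathbf M_n(Y)\|_2^2=4\sum_{i<j\le n}Y_{ij}^2+2U_n,$$

where $U_n$ is the sum of $Y_aY_b$ over unordered pairs of distinct edges $a,b$ of the complete graph on $[n]$ that share a vertex. These products are orthogonal, so $\mathbb EU_n^2\le\varepsilon^4n^3$. Since $(U_n)$ is a martingale, Doob's inequality gives

$$\mathbb P\Big(\max_{n\le2^j}|U_n|>\delta4^j\Big)\le\varepsilon^4\delta^{-2}2^{-j}\qquad(\delta>0).$$

Hence $U_n/n^2\to0$ a.s., and (3.2) again follows from the strong law. □

### 3.2. *Moments of the average spectral measure.*

**PROPOSITION 3.3.** *Let $\mathbf A_n$ be $\mathbf T_n$ or $\mathbf H_n$, with a bounded i.i.d. input of mean 0 and variance 1. Then $n^{-1-r/2}\,\mathbb E\operatorname{tr}\mathbf A_n^r\to m_r$ for every $r\ge1$.*

PROOF. We claim that

$$\mathbb E\operatorname{tr}\mathbf A_n^r=\sum_{x\in[n]^r}\mathbb E\prod_{i=1}^rX_{\ell_i(x)}=\sum_{\sigma\text{ pairing of }[r]}N_\sigma(n)+O(n^{(r+1)/2}),$$

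the last sum being empty for odd $r$. A circuit in which some label occurs exactly once contributes 0 to both sums. A circuit in which every label occurs exactly twice contributes 1 to both. Any other circuit has at most $(r-1)/2$ distinct labels. By (2.1) there are $O(n^{(r+1)/2})$ of these, and each contributes a bounded amount to both sums. Now divide by $n^{1+r/2}$ and use Lemma 2.1. □

### 3.3. *Proofs of the Hankel and Toeplitz cases.*

PROOF OF THEOREMS 1.1 AND 1.2. Centering the input changes the matrix by a matrix of rank at most one. By interlacing, this changes the distribution function of the spectral measure by at most $1/n$. So we may assume that $\mathbb EX_1=0$.

For every regular input, Proposition 3.3 and the method of moments show that $\mathbb E\hat\mu(\mathbf A_n/\sqrt n)$ converges weakly to the unique probability measure with moments (2.2). Proposition 3.2(ii) gives almost sure convergence to this symmetric measure for every input of mean 0 and variance 1. Its remaining properties are Propositions A.1 and A.2. □

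### 3.4. *Markov matrices.*

PROOF OF THEOREM 1.3. By Proposition 3.2(ii), for the convergence it suffices to show that $\mathbb E\hat\mu(\mathbf M_n/\sqrt n)\to\gamma_M$ for a regular input, say with $|X_{ij}|\le K$. Let $s_n$ be the Stieltjes transform of this average measure. By the continuity theorem for Stieltjes transforms, it is enough to prove that $s_n(z)\to s(z)$ whenever $\eta=\operatorname{Im}z>1$.

Fix such a $z$, and put $y=n^{-1/2}(X_{i,n+1})_{i\le n}$ and $S=\sum_iy_i$. Then

$$\frac{\mathbf M_{n+1}}{\sqrt n}=\begin{bmatrix}\mathbf M_n/\sqrt n-\operatorname{diag}(y)&y\\ y^T&-S\end{bmatrix}.$$

By permutation invariance, all diagonal entries of the resolvent of this matrix at $z$ have the same expectation. It equals $cs_{n+1}(cz)$ with $c=\sqrt{n/(n+1)}$. This is $s_{n+1}(z)+o(1)$, because $s_{n+1}$ and its derivative are bounded near $z$ uniformly in $n$. The Schur complement formula for the last diagonal entry therefore gives

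$$s_{n+1}(z)=\mathbb E\,\frac1{-S-z-y^T\widetilde{\mathbf R}y}+o(1),\qquad\widetilde{\mathbf R}=\big(\mathbf M_n/\sqrt n-\operatorname{diag}(y)-z\big)^{-1}.\tag{3.3}$$

Let $\mathbf R=(\mathbf M_n/\sqrt n-z)^{-1}$. Both $\mathbf R$ and $\widetilde{\mathbf R}$ have operator norm at most 1. We make three observations.

- By the resolvent identity, $|y^T\widetilde{\mathbf R}y-y^T\mathbf Ry|\le|y|^2\max_i|y_i|\le K^3/\sqrt n$.
- The vector $y$ is independent of $\mathbf R$. Given $\mathbf R$, the variable $y^T\mathbf Ry$ has mean $n^{-1}\operatorname{tr}\mathbf R$ and variance at most $(K^4+2)n^{-2}\|\mathbf R\|_2^2\le(K^4+2)/n$.
- By Proposition 3.2(i), applied to the real and imaginary parts of $t\mapsto(t-z)^{-1}$, we have $n^{-1}\operatorname{tr}\mathbf R-s_n(z)\to0$ a.s.

Thus $y^T\widetilde{\mathbf R}y-s_n(z)\to0$ in probability. Both terms have nonnegative imaginary part, so by bounded convergence we may replace $y^T\widetilde{\mathbf R}y$ by $s_n(z)$ in (3.3).

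By the central limit theorem, $-S$ converges in law to $\gamma_1$. The functions $t\mapsto(t-\omega)^{-1}$ with $\operatorname{Im}\omega\ge1$ are uniformly bounded and uniformly Lipschitz, so $\mathbb E(-S-\omega)^{-1}\to g(\omega)$ uniformly in such $\omega$. Hence

$$s_{n+1}(z)=g(z+s_n(z))+o(1).$$

On the half-plane $\operatorname{Im}\omega\ge\eta$ we have $|g'(\omega)|\le\eta^{-2}$. Subtracting (2.3), we get

$$\limsup_n|s_{n+1}(z)-s(z)|\le\eta^{-2}\limsup_n|s_n(z)-s(z)|.$$

The two upper limits are equal and finite, and $\eta>1$, so they vanish.

Finally, the input $\{-X_{ij}\}$ satisfies the same hypotheses and generates $-\mathbf M_n$, so $\gamma_M$ is symmetric. Its other properties are Proposition A.3. □

## APPENDIX

### A.1. Properties of $\gamma_H$ and $\gamma_T$.

Call a pairing of $[2k]$ *alternating* if each pair consists of an odd and an even number. There are $k!$ such pairings.

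**PROPOSITION A.1.** *In both the Toeplitz and the Hankel case, $m_{2k}\ge k!/8^k$. In particular $m_{2k}^{1/(2k)}\to\infty$, so $\gamma_T$ and $\gamma_H$ have unbounded support.*

PROOF. Let $\sigma$ be alternating. To each pair $\{i,j\}\in\sigma$, with $i$ odd, attach the linear form

$$(x_i-x_{i-1})+(x_j-x_{j-1})\quad\text{(Toeplitz)},\qquad(x_i+x_{i-1})-(x_j+x_{j-1})\quad\text{(Hankel)}.$$

These $k$ forms add up to zero, they vanish at $\mathbf 1=(1,\dots,1)$, and their common zeros lie in $V_\sigma$.

On $[h]^{2k}$ each form takes fewer than $4h$ values, so together they take at most $(4h)^{k-1}$ values. By the pigeonhole principle, they are all constant on some set $B\subset[h]^{2k}$ with $\#B\ge4^{1-k}h^{k+1}$. For any $b\in B$, the translate $B-b+h\mathbf 1$ consists of common zeros and lies in $[2h]^{2k}$. Thus $N_\sigma(2h)\ge4^{1-k}h^{k+1}$, which gives $p(\sigma)\ge8^{-k}$. Sum over the alternating pairings. □

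**PROPOSITION A.2.** *The measure $\gamma_H$ is not unimodal.*

PROOF. We first compute its moments up to order 8; the values agree with those quoted in [5].

Hankel labels satisfy $\sum_{i=1}^{2k}(-1)^i\ell_i(x)=0$. If $\sigma$ pairs two numbers of equal parity, this identity determines the label of that pair from the other $k-1$ labels. A circuit is determined by $x_0$ and its labels, so then $N_\sigma(n)=O(n^k)$ and $p(\sigma)=0$. Hence only alternating pairings matter.

Place $1,\dots,2k$ on a circle; rotating $\sigma$ does not change $p(\sigma)$. If $k\ge2$ and $\sigma$ pairs two neighbors $i,i+1$, their equation says that $x_{i-1}=x_{i+1}$, while $x_i$ is free. Deleting this pair therefore leaves $p(\sigma)$ unchanged. It also preserves being alternating, and being crossing or noncrossing.

In particular, the noncrossing pairings, which are alternating and reduce to a single pair, have $p(\sigma)=1$. For $k=1,2,3,4$ they number $1,2,5,14$. This leaves $0,0,1,10$ alternating pairings with a crossing.

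For $k=3$ the remaining pairing is $\{1,4\},\{2,5\},\{3,6\}$. Its equations read $x_0-x_3=x_4-x_1=x_2-x_5$. Hence $N_\sigma(n)=\sum_{|a|<n}(n-|a|)^3$ and $p(\sigma)=1/2$.

For $k=4$, an alternating pairing without paired neighbors uses only chords joining points at circular distance 3. These chords form a cycle of length 8. So there are exactly two such pairings, namely $\{1,4\},\{3,6\},\{5,8\},\{7,2\}$ and its rotation. The equations of the first are

$$x_0-x_4=x_3-x_1=x_5-x_7=:a,\qquad x_2-x_6=x_5-x_3=x_7-x_1=:b.$$

For given $|a|,|b|<n$ they have $(n-|a|)(n-|b|)(n-|a|-|b|)_+$ solutions in $[n]^8$. Therefore

$$p(\sigma)=4\iint_{a,b\ge0,\ a+b\le1}(1-a)(1-b)(1-a-b)\,da\,db=4\Big(\frac1{12}+\frac1{120}\Big)=\frac{11}{30}.$$

Each of the other eight crossing pairings reduces to the one for $k=3$. Consequently

$$m_2=1,\qquad m_4=2,\qquad m_6=\frac{11}2,\qquad m_8=14+\frac82+\frac{22}{30}=\frac{281}{15}.$$

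By Khinchin's theorem ([11], Theorem 4.5.1), a symmetric unimodal measure is the law of a product $UZ$ of independent variables, with $U$ uniform on $[0,1]$. If $\gamma_H$ had this form, then $\mathbb EZ^{2k}=(2k+1)m_{2k}$ would equal $3$, $10$, $77/2$, $843/5$ for $k=1,\dots,4$. For $W=Z^2-3$ we would get

$$\mathbb EW^2=1,\qquad\mathbb EW^3=5/2,\qquad\mathbb EW^4=18/5.$$

This contradicts the Cauchy–Schwarz inequality $(\mathbb EW^3)^2\le\mathbb EW^2\,\mathbb EW^4$. □

### A.2. Properties of $\gamma_M$.

**PROPOSITION A.3.** *The measure $\gamma_M$ has a smooth density that is everywhere positive and at most $1/\pi$.*

PROOF. Put $\omega=z+s(z)$ and $J(\omega)=\int|t-\omega|^{-2}\gamma_1(dt)$. Taking imaginary parts in (2.3) gives $\operatorname{Im}s(z)=J(\omega)\operatorname{Im}\omega$. Since $\operatorname{Im}s(z)<\operatorname{Im}\omega$, we have $J(\omega)<1$. By Cauchy–Schwarz, $|s(z)|\le J(\omega)^{1/2}<1$.

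Let $z$ range over a bounded subset of the upper half-plane, so that $\omega$ is bounded too. The normal density is locally bounded below. Integrating only over $|t-\operatorname{Re}\omega|\le\operatorname{Im}\omega$ thus gives $J(\omega)\ge c/\operatorname{Im}\omega$ for some $c>0$. Hence $\operatorname{Im}\omega\ge c$, and $\omega$ stays in a compact subset of $\{\operatorname{Im}\omega>0,\ J(\omega)\le1\}$.

On this compact set $|g'(\omega)|<J(\omega)\le1$, the first inequality being strict because the argument of $(t-\omega)^{-2}$ is not constant in $t$. So $1-g'(\omega)$ is bounded away from zero. Differentiating $z=\omega-g(\omega)$ gives $d\omega/dz=(1-g'(\omega))^{-1}$. By induction, every derivative of $\omega$, and hence of $s$, is bounded for the $z$ under consideration.

It follows that, as $\eta\downarrow0$, the functions $t\mapsto\pi^{-1}\operatorname{Im}s(t+i\eta)$ converge locally uniformly together with all their derivatives. By Stieltjes inversion, their smooth limit is the density of $\gamma_M$. It is at most $1/\pi$ because $|s|<1$, and it is positive because $\operatorname{Im}s=\operatorname{Im}\omega-\eta\ge c-\eta$. □
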